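\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ii}{\mathrm i}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The Dimofte--Garoufalidis series and linear algebra]{The arithmetic of the Dimofte--Garoufalidis series via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimofte and Garoufalidis attached a formal power series to a Neumann--Zagier datum and a primitive $k$-th root of unity $\zeta$. Their main result places the $2k$-th power of its constant term, and all coefficients of the normalized series, in the field generated by the shapes and $\zeta$. We give a short proof that uses no Galois theory. The normalized summands of their formula form the only solution of a linear system over that field, and both statements can be read off from this solution. We also supply a parity property of the gluing equations that is needed when $k$ is even.
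\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Power series at roots of unity}

Zagier's Quantum Modularity Conjecture~\cite{Za} describes the Kashaev invariant of a hyperbolic knot near each root of unity $\zeta$ by a power series with algebraic coefficients. Extending their work at $\zeta=1$~\cite{DG1}, Dimofte and Garoufalidis~\cite{DG2} proposed a formula for this series,
\[
\phi_{\gamma,\zeta}(\hbar)=\tau_{\gamma,k}\,\phi^+_{\gamma,\zeta}(\hbar).
\]
Here $k$ is the order of $\zeta$, and $\gamma$ records an ideal triangulation and its shapes $z_1,\dots,z_N$. The formula is a sum of $k^N$ terms involving $k$-th roots of the shapes. The main result of~\cite{DG2} is that these roots cancel:
\[
\tau_{\gamma,k}^{2k}\in F_k,\qquad
\phi^+_{\gamma,\zeta}(\hbar)\in F_k[\![\hbar]\!],\qquad
\text{where } F_k=\Q(z_1,\dots,z_N,\zeta).
\]
The purpose of this note is to prove both statements (Theorems~\ref{thm.tau} and~\ref{thm.phi}) more simply. The proof has the following features.

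\smallskip
\noindent(a) It rests on one observation. The $k^N$ summands, divided by their sum, are the values of a single polynomial $p$ over $F_k$, because they are the only solution of a linear system over $F_k$. Each theorem then takes a few lines.

\smallskip
\noindent(b) No field extension or Galois group appears, and we never compute how a summand changes with the choice of $k$-th roots.

\smallskip
\noindent(c) It covers every $k$ and every primitive $k$-th root of unity.

\smallskip
\noindent(d) It computes $\tau_{\gamma,k}^{2k}$ and $\phi^+_{\gamma,\zeta}$ by operations inside $F_k$. Section~\ref{sec.compute} gives an example.

\subsection{Earlier work}

The proof in~\cite[Sec.~3]{DG2}, whose key lemmas are credited there to Garoufalidis and Zagier, is a Galois descent. It passes to the Kummer extension generated by the roots of the shapes, and finds a transformation law for the summands under the Galois group. It then reindexes the sums and compares their multipliers with those of the cyclic quantum dilogarithm. An analogous statement for Nahm sums at roots of unity of odd order is part of~\cite[Thm.~3.1]{GZ}. Mizuno~\cite[Prop.~3.2]{Mi} treats the constant term for symmetrizable Nahm sums, again by Galois descent. Much finer arithmetic properties of such series are established in~\cite{GSWZ}.

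We share two elementary identities with~\cite{DG2}, and prove both below: the periodicity of the summand and the shift formula for the cyclic dilogarithm. Describing cyclic dilogarithms by a first-order recursion is an old idea; see~\cite{KMS,FK}. Uniqueness for $q$-difference equations is used in~\cite{GSWZ} to identify series, and deducing rationality from uniqueness is a standard device. Our contribution is to apply this device to the normalized summands, in place of the descent.

The argument also settles two points that~\cite{DG2} passes over. First, the Kummer group is taken there to be all of $(\Z/k\Z)^N$, which fails, for instance, when two shapes coincide. This question does not arise for us. Second, the summands contain $\zeta^{1/2}$, which need not lie in $F_k$ when $k$ is even. Lemma~\ref{lem.parity} shows that it occurs only to even powers, and Section~\ref{sub.counter} shows that Theorem~\ref{thm.tau} can fail without this fact. The quadratic expression in the proof of that lemma is the double arc function of~\cite{GHHR}, and we claim no priority for its parity.

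\section{The series $\phi_{\gamma,\zeta}$}

We recall the definitions of~\cite[Sec.~2]{DG2}. For vectors $y$ and $n$ we write $y^n=\prod_i y_i^{n_i}$.

\subsection{Gluing equations and Neumann--Zagier data}

Consider an ideal triangulation, with $N$ tetrahedra, of an oriented hyperbolic $3$-manifold with one cusp. The three pairs of opposite edges of the $i$-th tetrahedron carry the labels $z_i$, $z_i'=1/(1-z_i)$ and $z_i''=1-1/z_i$, whose product is $-1$.

Each gluing equation comes from a closed normal curve on the cusp torus, either a small loop around an end of an edge or a peripheral curve. Each arc of the curve turns around an edge of a tetrahedron and inherits its label. Let $u_i,u_i',u_i''$ be the signed numbers of arcs labelled $z_i,z_i',z_i''$. The equation is $z^u(z')^{u'}(z'')^{u''}=1$, that is,
\begin{equation}\label{eq.row}
z^{u-u'}(z'')^{u''-u'}=(-1)^{\sum_i u_i'}.
\end{equation}
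Taking $N-1$ edges and one peripheral curve gives a system $z^{\bA}(z'')^{\bB}=(-1)^\nu$ with rows~\eqref{eq.row}. The matrix $\bA\bB^T$ is symmetric~\cite{NZ}. A \emph{Neumann--Zagier datum} $\gamma=(\bA,\bB,\nu,z,f,f'')$ consists of this system, a solution $z\in(\C\setminus\{0,1\})^N$, and vectors $f,f''\in\Z^N$ with $\bA f+\bB f''=\nu$.

As in~\cite{DG2}, we assume that $\gamma$ is \emph{$\Z$-nondegenerate}, meaning that $\det\bB=\pm1$. Then $Q=\bB^{-1}\bA$ is a symmetric integer matrix, $r=\bB^{-1}\nu$ is an integer vector, and the gluing equations become
\begin{equation}\label{eq.glue}
z_j''=(-1)^{r_j}z^{-Q_j}\qquad(j=1,\dots,N),
\end{equation}
where $Q_j$ is the $j$-th row of $Q$. The following fact is proved in Section~\ref{sub.parity}.

\begin{lemma}\label{lem.parity}
For every $j$, the integer $Q_{jj}+r_j$ is even.
\end{lemma}

Fix a primitive $k$-th root of unity $\zeta$, and a square root $\xi$ of $\zeta$ with $\xi^k=-1$. The choice in~\cite{DG2} is $\xi=e^{\pi\ii/k}$. Put $F_k=\Q(z_1,\dots,z_N,\zeta)$, choose $\theta_i$ with $\theta_i^k=z_i$, and write
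\[
y(m)=(\zeta^{m_1}\theta_1^{-1},\dots,\zeta^{m_N}\theta_N^{-1})\qquad(m\in\Z^N).
\]

\subsection{The $1$-loop invariant}

With $(x;\zeta)_n=\prod_{s=0}^{n-1}(1-\zeta^sx)$, let
\begin{equation}\label{eq.am}
a_m=\frac{(-1)^{m\cdot Qm}\,\xi^{m\cdot Qm+m\cdot r}\,\theta^{-Qm}}
{\prod_i(\zeta\theta_i^{-1};\zeta)_{m_i}}\quad(m\in\Z_{\ge0}^N),
\qquad
S=\sum_{m\in(\Z/k\Z)^N}a_m .
\end{equation}
We check in Section~\ref{sub.system} that $a_m$ depends only on $m$ modulo $k$. The cyclic quantum dilogarithm enters through
\[
D_k^*(x)=\prod_{s=1}^{k-1}(1-\zeta^{-s}x)^s,\qquad D(y)=\prod_{i=1}^N D_k^*(y_i).
\]
Finally, let $\delta=\det\bigl(\bA\diag(z'')+\bB\diag(z)^{-1}\bigr)$. The next definition presupposes that $\delta\ne0$.

\begin{definition}\label{def.tau}
The $1$-loop invariant at level $k$ is
\[
\tau_{\gamma,k}=\frac{D(y(0))^{1/k}\,S}{k^{N/2}\sqrt{\delta\,z^{f''/k}(z'')^{-f/k}}}.
\]
\end{definition}

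\begin{theorem}[{\cite[Thm.~2.2]{DG2}}]\label{thm.tau}
The number $\tau_{\gamma,k}^{2k}$ belongs to $F_k$ and is independent of $\theta$.
\end{theorem}

\subsection{The higher-loop invariants}

The symmetric matrix $\mathcal H=\frac1k(\diag(z')-Q)$ is invertible, because $\delta=\det(-k\bB\,\mathcal H\diag(z''))$. Let $\langle\,\cdot\,\rangle$ denote formal Gaussian integration in $x=(x_1,\dots,x_N)$. It sends a monomial in $x$ to the sum, over all pairings of its factors, of the product of the corresponding entries of $\mathcal H^{-1}$. With $B_n$ the Bernoulli polynomials, put
\begin{align*}
\psi_\hbar(t,w)&=\exp\Biggl(\,\sum_{\substack{n,j\ge0\\2n+j\ge3}}
\frac{\hbar^{n-1+j/2}(-t)^j}{n!\,j!\,k^j}
\sum_{s=1}^kB_n\Bigl(\frac sk\Bigr)\Li_{2-n-j}(\zeta^sw)\Biggr),\\
G_\hbar(y)&=\Bigl\langle\exp\Bigl(-\frac{\hbar^{1/2}}{2k}\,x\cdot r+\frac{\hbar}{8k}\,f\cdot r\Bigr)
\prod_{i=1}^N\psi_\hbar(x_i,y_i)\Bigr\rangle .
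\end{align*}
This is the generating series of the Feynman rules of~\cite[Sec.~2.4]{DG2}.\footnote{The formula for $\psi_\hbar$ displayed in~\cite[Sec.~2.3]{DG2} differs from those rules in its range of summation and its scaling. We follow the rules, as does the proof given there.}

Each power of $\hbar^{1/2}$ in the integrand multiplies a polynomial in $x$. For odd powers this polynomial is odd and integrates to zero. Only polylogarithms $\Li_l$ with $l\le0$ occur, and these lie in $\Z[w,(1-w)^{-1}]$. Hence all that we need to know about $G_\hbar$ is that
\begin{equation}\label{eq.G}
G_\hbar(y)\in F_k\bigl[\,y_i,\ (1-\zeta^sy_i)^{-1}: 1\le i\le N,\ 1\le s\le k\,\bigr][\![\hbar]\!].
\end{equation}

\begin{definition}\label{def.phi}
When $S\ne0$, the normalized series is
\[
\phi^+_{\gamma,\zeta}(\hbar)=\frac1S\sum_{m\in(\Z/k\Z)^N}a_m\,G_\hbar(y(m)).
\]
The higher-loop invariants are the coefficients of its logarithm.
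\end{definition}

\begin{theorem}[{\cite[Thm.~2.6]{DG2}}]\label{thm.phi}
The series $\phi^+_{\gamma,\zeta}(\hbar)$ belongs to $F_k[\![\hbar]\!]$ and is independent of $\theta$.
\end{theorem}

\section{Proofs}

\subsection{A linear system for the summands}\label{sub.system}

The points $y(m)$ make up the grid
\[
Y=\{y\in\C^N: y_i^k=z_i^{-1}\text{ for all }i\},
\]
on which $\prod_{s=1}^k(1-\zeta^sy_j)=1-y_j^k=z_j''\neq0$. Let $T_j$ multiply the $j$-th coordinate by $\zeta$. These shifts lead from any point of $Y$ to any other.

Dividing consecutive terms in~\eqref{eq.am} gives
\begin{equation}\label{eq.rec}
\frac{a_{m+e_j}}{a_m}=\rho_j(y(m)),\qquad
\rho_j(y)=\frac{c_j\,y^{Q_j}}{1-\zeta y_j},\qquad
c_j=(-1)^{Q_{jj}}\xi^{Q_{jj}+r_j}.
\end{equation}
Lemma~\ref{lem.parity} shows that $c_j\in\Q(\zeta)$. (For odd $k$ the lemma is not needed, since $\xi=-\zeta^{(k+1)/2}$.) By~\eqref{eq.glue} and $\xi^k=-1$, we have
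\begin{equation}\label{eq.power}
(c_j\,y^{Q_j})^k=(-1)^{(k-1)Q_{jj}}z_j''\qquad(y\in Y).
\end{equation}
Since $\zeta^{k(k-1)/2}=(-1)^{k-1}$, taking $k$ steps of~\eqref{eq.rec} from $y=y(m)$ yields
\[
\frac{a_{m+ke_j}}{a_m}=\zeta^{Q_{jj}k(k-1)/2}\,\frac{(c_j\,y^{Q_j})^k}{z_j''}=1 .
\]
So $a\colon y(m)\mapsto a_m$ is a well-defined, nowhere vanishing function on $Y$.

Now consider the following system for an unknown function $p\colon Y\to\C$:
\begin{equation}\label{eq.system}
p(T_jy)=\rho_j(y)\,p(y)\quad(y\in Y,\ 1\le j\le N),\qquad\sum_{y\in Y}p(y)=1 .
\end{equation}
By~\eqref{eq.rec}, the first equations say that $p/a$ is invariant under every $T_j$, hence constant. So the system has no solution if $S=0$, and has the unique solution $p=a/S$ otherwise. It does not involve $\theta$, so neither $p$ nor the vanishing of $S$ depends on $\theta$. If $S=0$, then $\tau_{\gamma,k}=0$ and there is nothing more to prove. Assume from now on that $S\ne0$.

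Let $R$ be the ring of functions on $Y$ given by polynomials over $F_k$. By Lagrange interpolation, the monomials $y^n$ with $0\le n_i<k$ form a basis of the complex functions on $Y$. As $y_i^k=z_i^{-1}$, a function lies in $R$ exactly when its coordinates in this basis lie in $F_k$. The ring $R$ is stable under the shifts and contains
\begin{equation}\label{eq.inv}
\frac1{y_i}=z_i\,y_i^{k-1},\qquad
\frac1{1-\zeta^sy_i}=\frac1{z_i''}\sum_{t=0}^{k-1}(\zeta^sy_i)^t .
\end{equation}
In particular it contains each $\rho_j$. Every basis monomial other than $1$ sums to zero over $Y$. Writing $[g]_0$ for the coordinate of $1$ in a function $g$, we thus have
\begin{equation}\label{eq.sum}
\sum_{y\in Y}g(y)=k^N[g]_0 .
\end{equation}

\begin{lemma}\label{lem.p}
The function $p=a/S$ lies in $R$.
\end{lemma}

\begin{proof}
In the monomial basis, \eqref{eq.system} is a system of linear equations over $F_k$ for the coordinates of $p$. It has exactly one complex solution. By Gaussian elimination, that solution lies over $F_k$.
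\end{proof}

\subsection{Proof of Theorem~\ref{thm.phi}}

By~\eqref{eq.G} and~\eqref{eq.inv}, the coefficients of $G_\hbar$ lie in $R$. Lemma~\ref{lem.p} and~\eqref{eq.sum} give
\[
\phi^+_{\gamma,\zeta}(\hbar)=\sum_{y\in Y}p(y)\,G_\hbar(y)=k^N[\,p\,G_\hbar]_0\in F_k[\![\hbar]\!].
\]
Neither $p$ nor $G_\hbar$ depends on $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm.tau}}

Replacing $x$ by $\zeta x$ in $D_k^*(x)$ raises the exponent of $1-\zeta^{-s}x$ by one for $0\le s\le k-2$, and lowers that of $1-\zeta x$ from $k-1$ to $0$. Together with~\eqref{eq.power}, this gives
\[
\frac{D(T_jy)}{D(y)}=\frac{1-y_j^k}{(1-\zeta y_j)^k}=\pm\rho_j(y)^k\qquad(y\in Y).
\]
So $D^2/p^{2k}$ is invariant under every $T_j$, and $D^2=\lambda\,p^{2k}$ on $Y$ for a constant $\lambda$ independent of $\theta$. Both $D^2$ and $p^{2k}$ lie in $R$, so comparing a nonzero coordinate shows that $\lambda\in F_k$. At the point $y(0)$ we have $p=1/S$, whence $\lambda=D(y(0))^2S^{2k}$. Therefore
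\begin{equation}\label{eq.taufinal}
\tau_{\gamma,k}^{2k}=k^{-Nk}\,\delta^{-k}\,z^{-f''}(z'')^{f}\,\lambda\in F_k ,
\end{equation}
and the right-hand side is independent of $\theta$. \qed

\subsection{Proof of Lemma~\ref{lem.parity}}\label{sub.parity}

Consider the curve that gives the $j$-th gluing equation. By~\eqref{eq.row},
\[
(\bA\bB^T)_{jj}+\nu_j\equiv\sum_i\bigl((u_i-u_i')(u_i''-u_i')+u_i'\bigr)
\equiv\sum_i(u_iu_i'+u_i'u_i''+u_i''u_i)\pmod 2 .
\]
Modulo $2$, the last sum counts the unordered pairs of arcs that lie in the same tetrahedron and have different labels.

An arc joins the two faces that contain its edge. So two arcs in one tetrahedron share exactly one face if their labels differ, and two faces or none if their labels agree. The count is therefore congruent to $\sum_\Phi\binom{n_\Phi}{2}$, where $\Phi$ runs over the $4N$ faces of the unglued tetrahedra and $n_\Phi$ is the number of arcs with an end on $\Phi$. The faces are glued in pairs, and paired faces have the same $n_\Phi$ because the curve is closed. Hence the count is even.

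Let $d=(Q_{11},\dots,Q_{NN})$. As $Q$ is symmetric, the diagonal of $\bA\bB^T=\bB Q\bB^T$ is congruent to $\bB d$. We have thus shown that $\bB d\equiv\nu=\bB r\pmod2$. Multiplying by $\bB^{-1}$ finishes the proof. \qed

\section{Computations}\label{sec.compute}

\subsection{The $4_1$ knot at level $2$}

The datum of~\cite[Sec.~6.1]{DG2} has
\[
Q=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad r=0,\qquad z_1=z_2=e^{\pi\ii/3},
\qquad\delta^2=-3,\qquad z^{-f''}(z'')^f=1 .
\]
Take $k=2$ and put $\beta=e^{-\pi\ii/3}$, so that $y_1^2=y_2^2=\beta$ on $Y$. The system~\eqref{eq.system} consists of the equation
\[
y_2(1+y_1)\,p(-y_1,y_2)=p(y_1,y_2),
\]
its counterpart with the two coordinates exchanged, and $[p]_0=\frac14$. Its solution is
\[
p=\frac14\Bigl(1+\frac{y_1+y_2+\beta y_1y_2}{1+\beta}\Bigr).
\]
Squaring gives $12p^2=(1+y_1)(1+y_2)=D$ on $Y$. Hence $\lambda=144$, and~\eqref{eq.taufinal} gives $\tau_{\gamma,2}^4=-3=9\,\tau_{\gamma,1}^4$. Up to a root of unity, this agrees with the factorization recorded in~\cite[Sec.~6.1]{DG2}.

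\subsection{The role of parity}\label{sub.counter}

Take $N=1$, $\bA=\bB=(1)$, $\nu=f=f''=0$ and $z=2$. These data satisfy the equation $zz''=1$ and the symmetry condition, and $\delta=1$. However, $Q_{11}+r_1=1$, so they come from no triangulation. For $k=2$, $\xi=\ii$ and $y=\theta^{-1}$, we have $y^2=\frac12$ and
\[
S=1-\frac{\ii y}{1+y},\qquad D(y)S^2=2(1-\ii)y,\qquad\tau_{\gamma,2}^4=-\ii\notin\Q=F_2 .
\]
So for even $k$, Theorem~\ref{thm.tau} does not follow from the form of the gluing equations and the symmetry of $\bA\bB^T$ alone. Some further input such as Lemma~\ref{lem.parity} is required.

\end{document}
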